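\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A basis of the first homology group via Rolle's theorem]
{Computing a semi-algebraic basis of the first homology group via Rolle's theorem}
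\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^k$ be defined over a real closed field $\R$ by a closed formula
with $s$ polynomials of degree at most $d$. Basu and Percival proved that
$(sd)^{k^{O(1)}}$ operations suffice to compute simple closed curves in $S$, each of
complexity $(sd)^{O(k^2)}$, that form a basis of the first homology group of $S$.
Their proof relies on an earlier algorithm that already computes this group, through
a simplicial replacement of $S$. We give a short proof of their theorem whose only
subroutines are quantifier elimination, sample points and the classical roadmap
algorithm. The new ingredient is an application of Rolle's theorem to $k$ iterated
Jacobians. It yields a dense subset of any bounded open semi-algebraic set, of singly
exponential complexity, that can be deformed within the open set to finitely many
points.
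\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\R$ is a real closed field, $\D\subset\R$ is an ordered domain, and
homology has coefficients in a fixed field $\FF$. The problem considered here is to
find curves in a semi-algebraic set $S\subset\R^k$ that represent a basis of
$\HH_1(S)$, at a cost that is singly exponential in $k$.

\subsection{Background and history}
A triangulation of $S$ would solve the problem, but the known triangulations have
doubly exponential size. For $\HH_0$ they can be avoided by means of roadmaps, which
decide in singly exponential time whether two points can be joined in $S$, and if so
join them \cite{Canny,BPR00}.

Basu, Pollack and Roy \cite{BPR08} computed the first Betti number in singly
exponential time. They ran the roadmap algorithm with parameters and thickened the
resulting families of paths, using a tower of infinitesimals, to obtain a cover by
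closed contractible sets. Iterating such covers gives the first few Betti numbers
\cite{Basu06}, the simplicial replacement of Basu and Karisani \cite{BK1}, and the
maps induced on low-dimensional homology \cite{BK3}. These algorithms do not return
cycles lying in $S$. For $\HH_1$, that was achieved by Basu and Percival \cite{BP}.

\subsection{Model of computation and definition of complexity}
The conventions are those of \cite{BP,BPRbook}.

\begin{definition}[Formulas and complexity]
Let $\PP\subset\D[X_1,\ldots,X_k]$ consist of $s$ polynomials of degree at most $d$.
A \emph{$\PP$-formula} is a Boolean combination of sign conditions on members of
$\PP$. It is \emph{closed} if it is a disjunction of conjunctions of atoms $P\le0$
and $P\ge0$. The family $\PP$, the formula, and the set it defines are said to have
\emph{complexity} at most $C=sd$. The \emph{cost} of an algorithm is the number of
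arithmetic operations and comparisons that it performs in $\D$.
\end{definition}

As usual, we take $d\ge2$ in all bounds. We assume $k\ge2$, since subsets of the line
have $\HH_1=0$. We also treat $\D$ as a field, by storing fractions as pairs and
clearing denominators in the output. The homology of a closed and bounded
semi-algebraic set is that of a triangulation. The homology of a general closed
semi-algebraic set $S$ is that of
\[
S^\rho=S\cap\{|x|^2\le\rho\}
\]
for all large $\rho$. Over $\Real$ this agrees with singular homology.

\section{Results}

\subsection{The main theorem}
We give a new proof of the following result, which is \cite[Theorem~2]{BP}.

\begin{theorem}[Basu--Percival]\label{thm:main}
Given a closed formula of complexity $C$ defining $S\subset\R^k$, one can compute at
cost $C^{k^{O(1)}}$ a finite set $\QQ\subset\D[X_1,\ldots,X_k]$ and $\QQ$-formulas
defining sets $\Gamma_1,\ldots,\Gamma_m\subset S$ such that:
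\begin{enumerate}[1.]
\item each $\Gamma_j$ is semi-algebraically homeomorphic to a circle;
\item each map $\FF\cong\HH_1(\Gamma_j)\to\HH_1(S)$ is injective;
\item $\HH_1(S)$ is the direct sum of the images of these maps.
\end{enumerate}
Each $\Gamma_j$ has complexity $C^{O(k^2)}$.
\end{theorem}

The simplification comes mostly from the next statement. Its proof
(Section~\ref{sec:rolle}) uses calculus and quantifier elimination, and no roadmaps.

\begin{theorem}\label{thm:rolle}
Let $U\subset\Real^k$ be a bounded open set given by a formula of complexity $C$. At
cost $C^{k^{O(1)}}$ one can compute a formula for a dense semi-algebraic subset
$V\subset U$ such that the inclusion $V\hookrightarrow U$ is homotopic to a map with
finite image. In particular, the map $\HH_1(V)\to\HH_1(U)$ is zero.
\end{theorem}

\subsection{Comparison with earlier work}
We keep the plan of \cite{BP}: first find a graph $\Gamma\subset S$ whose cycles span
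$\HH_1(S)$, and then select independent cycles. The idea of obtaining $\Gamma$ by
slicing at critical values, one coordinate after another, is also taken from there.

In the first step, \cite{BP} modifies the recursion of the roadmap algorithm and
imports a Morse partition algorithm of Basu and Karisani (see \cite{BK2}). We define
one finite set of points by a formula and join pairs of them by arbitrary paths within
prescribed slabs. The Morse lemma that we need is proved directly. Its critical values
are limits of those of a thickening, as are the pseudo-critical values of
\cite{BPRbook}. The notion of critical point is modelled on Clarke's \cite{Clarke},
and the finiteness argument is a simple case of the nonsmooth Sard argument of
\cite{BDLS}.

In the second step, \cite{BP} converts the curves to closed formulas and calls the
simplicial replacement algorithm \cite{BK1}, which in turn rests on the covers of
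\cite{BPR08}. Theorem~\ref{thm:rolle} and Proposition~\ref{prop:test} replace all of
this, so no algorithm for homology in positive degree is quoted.

Three earlier ideas are used in that step. Following real curves cut out by iterated
Jacobians is Khovanskii's method \cite{Khovanskii}, which Bates and Sottile \cite{BS}
turned into an algorithm for solving equations. Climbing a function that vanishes on
the boundary is used to study connectivity in \cite{HRSS}, although along gradient
trajectories rather than algebraic curves. Reading $\HH_1$ from the components of
double and triple overlaps of simple pieces is the method of \cite{BPR08}. We use
pairs and triples of points in place of overlaps, in the manner of Vietoris
\cite{Vietoris}. This is why our pieces need only be dense, and need not be closed or
contractible.

Section~\ref{sec:prelim} states the results that we quote, and
Section~\ref{sec:proof} contains the proofs.

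\section{Preliminaries}\label{sec:prelim}

\subsection{Some notation and standard facts}
We write $\pi_j$ for the projection onto the first $j$ coordinates, and regard $\R^0$
as a point. For $X\subset\R^k$ and $y\in\R^j$ we put $X_y=X\cap\pi_j^{-1}(y)$. For an
interval $I$ we put $X_I=X\cap\pi_1^{-1}(I)$.

We use the basic theory of semi-algebraic sets freely \cite{BCR}: dimension, Sard's
theorem, triangulation, Hardt's triviality theorem and the Tarski--Seidenberg
principle. We also use the following fact \cite[\S9.4]{BCR}.
\begin{enumerate}
\item[($*$)] If $h\ge0$ is a continuous semi-algebraic function on a compact
semi-algebraic subset of $\Real^n$, then $\{h=0\}\hookrightarrow\{h\le u\}$ is a
homotopy equivalence for all small $u>0$.
\end{enumerate}

\subsection{Representations of points and curves}
A \emph{point of degree $\delta$} is given as $(g_1(\theta),\ldots,g_k(\theta))/g_0(\theta)$,
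where $\theta$ is a root of a polynomial $g$, singled out by the signs of the
derivatives of $g$, and $g,g_0,\ldots,g_k\in\D[T]$ have degree at most $\delta$.

An \emph{arc} is the graph of a continuous semi-algebraic map from an interval $[a,b]$
of some coordinate axis $X_i$ to the remaining coordinates. It has \emph{size} $N$ if
its projection to each $(X_i,X_l)$-plane is given by a formula of complexity at most
$N$. The conjunction of these $k-1$ formulas defines the arc.

\subsection{Three classical algorithms}

\begin{known}[{Quantifier elimination \cite[Theorem 14.16]{BPRbook}}]\label{QE}
Consider a prenex formula with $\ell$ free variables, a bounded number of quantifier
blocks of sizes $k_1,k_2,\ldots$, and $s$ polynomials of degree at most $d$. Put
$\kappa=\prod(k_i+1)$. At cost $(sd)^{O(\kappa(\ell+1))}$ one can compute an
equivalent quantifier-free formula with at most that many polynomials, each of degree
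$d^{O(\kappa)}$.
\end{known}

\begin{known}[{Sample points \cite[Theorem 13.22]{BPRbook}}]\label{SP}
Let $X\subset\R^k$ be defined by $s$ polynomials of degree at most $d$. At cost
$(sd)^{O(k)}$ one can compute a finite subset of $X$, consisting of points of degree
$d^{O(k)}$, that meets every semi-algebraically connected component of $X$.
\end{known}

\begin{known}[{Roadmaps \cite{BPR00}, \cite[Chapters 15 and 16]{BPRbook}}]\label{RM}
Let $X\subset\R^k$ be given by a formula of complexity $C$, and let
$p,q\in X\cap\D^k$ be distinct. At cost $C^{O(k^2)}$ one can decide whether $p$ and
$q$ lie in the same semi-algebraically connected component of $X$. If they do, the
formula is closed and $X$ is bounded, then at the same cost one can compute a path
from $p$ to $q$ in $X$ made of $C^{O(k^2)}$ arcs of size $C^{O(k^2)}$.
\end{known}

In \cite{BPRbook} an arc is encoded by parametrized polynomials of degree $d^{O(k)}$
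in $O(k)$ variables. Eliminating the auxiliary variables by Theorem~\ref{QE} gives
the format used here.

\begin{remark}[Algebraic coefficients]\label{rem:ext}
Let $p,q$ be points of degree $\delta$, given by roots $\theta,\theta'$. The algorithms
above can be run over the field $\D(\theta,\theta')$. Store its elements as quotients
of polynomials in $\theta,\theta'$, reduced to degree less than $\delta$ in each, and
find signs by Theorem~\ref{QE}. This multiplies the cost by $\delta^{O(1)}$.
Eliminating $\theta$ and $\theta'$ turns an arc of size $N$ over
$\D(\theta,\theta')$ into an arc of size $(N\delta)^{O(1)}$ over $\D$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:rolle}}\label{sec:proof}

\subsection{Outline of the proofs}
We work over $\R=\Real$ until the last paragraph of this section, where the result is
transferred to all real closed fields.
\begin{enumerate}[Step 1.]
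\item We reduce to a compact $S$ and compute a graph $\Gamma\subset S$ of complexity
$C^{O(k^2)}$ such that $\HH_1(\Gamma)\to\HH_1(S)$ is onto.
\item We apply Theorem~\ref{thm:rolle} to a neighbourhood of $S$ and obtain an
explicit linear map on $\HH_1(\Gamma)$ with the same kernel as
$\HH_1(\Gamma)\to\HH_1(S)$. Gaussian elimination then selects a basis from the
fundamental cycles of $\Gamma$.
\end{enumerate}

\subsection{Implementing Step 1: a graph that carries the first homology}

\subsubsection{Critical values}
A \emph{$\PP$-function} is a function obtained from members of $\PP$ by taking
finitely many maxima and minima. If $f$ is one, then $\{f\le\eps\}$ is obtained from
the sets $\{P\le\eps\}$, $P\in\PP$, by unions and intersections. After adding to $\PP$
the negatives of its members, the set defined by a closed $\PP$-formula has the form
$\{f\le0\}$.

\begin{definition}
Let $\PP\subset\Real[T,X_1,\ldots,X_n]$ be finite, with $n\ge0$. Let
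$\Sigma\subset\Real^2$ be the set of pairs $(t,\eps)$, $\eps>0$, such that for some
$P_0,\ldots,P_n\in\PP$, not necessarily distinct, the system
\begin{equation}\label{eq:crit}
P_0(t,x)=\cdots=P_n(t,x)=\eps,\qquad
\sum_l\lambda_l^2=1,\qquad
\sum_l\lambda_l^2\,\nabla_xP_l(t,x)=0
\end{equation}
has a real solution $(x,\lambda)$. Put
$K(\PP)=\{t : (t,0)\in\overline\Sigma\}$.
\end{definition}

\begin{lemma}\label{lem:morse}
The set $K=K(\PP)$ is finite. Let $f$ be a $\PP$-function, let $X=\{f\le0\}$, and let
$a<b$ be such that $\{f\le1\}_{[a,b]}$ is bounded.
If $K\cap(a,b]=\emptyset$, then $\HH_*(X_{[a,b]},X_a)=0$.
If $K\cap[a,b)=\emptyset$, then $\HH_*(X_{[a,b]},X_b)=0$.
\end{lemma}

\begin{proof}
Fix $t$ and $P_0,\ldots,P_n$. Along a semi-algebraic path of solutions
$(x,\lambda,\eps)$ of \eqref{eq:crit} we have
$\dot\eps=\sum\lambda_l^2\,\nabla_xP_l\cdot\dot x=0$ at all but finitely many times.
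So $\eps$ is constant on each of the finitely many components of the solution set.
Hence $\dim\Sigma\le1$, and $K\times\{0\}\subset\overline\Sigma\setminus\Sigma$ is
finite.

By symmetry it is enough to treat the case $K\cap(a,b]=\emptyset$. By ($*$), choose
$a'\in(a,b)$ such that $X_a\hookrightarrow X_{[a,a']}$ is a homotopy equivalence. Put
$Y=\{f\le\eps\}$, where $\eps\in(0,1)$ is so small that $[a',b]\times\{\eps\}$ misses
$\Sigma$ and, by ($*$), $X_I\hookrightarrow Y_I$ is a homotopy equivalence for
$I=[a,a']$ and $I=[a,b]$. It remains to deformation retract $Y_{[a,b]}$ onto
$Y_{[a,a']}$.

Let $z\in Y_{[a',b]}$, and consider the $P\in\PP$ with $P(z)=\eps$. By
Carath\'eodory's theorem and the choice of $\eps$, the convex hull of their gradients
$\nabla_xP(z)$ does not contain $0$. So some $v\in\Real^n$ has negative inner product
with all of them. For large $c$, all these $P$ then have negative derivative in the
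direction $(-1,cv)$, at $z$ and near $z$. A partition of unity gives a smooth vector
field $\xi$ on a neighbourhood of $Y_{[a',b]}$, with first component $-1$, such that
$\xi P<0$ wherever $P=\eps$. Along its trajectories, an inequality $P\le\eps$ stays
true once it is true. A trajectory starting in the compact set $Y_{[a',b]}$ therefore
stays there until it reaches $t=a'$. Stopping the flow at $t=a'$ gives the deformation
retraction.
\end{proof}

\begin{lemma}\label{lem:K}
Let $\PP$ consist of $O(s)$ polynomials over $\D$, of degree at most $d$, in at most
$k+1$ variables $(Y,T,X)$, where $Y$ is a possibly empty block of parameters. At cost
$C^{O(k^2)}$ one can describe $\{(y,t):t\in K(\PP(y,\cdot))\}$ by polynomials of
degree $d^{O(k)}$. Each set $K(\PP(y,\cdot))$ has $C^{O(k)}$ elements.
\end{lemma}

\begin{proof}
Treat each of the $C^{O(k)}$ tuples $P_0,\ldots,P_n$ separately. Summing squares turns
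\eqref{eq:crit} into one equation of degree $O(d)$. The condition on $(y,t)$ is that
for every $u>0$ this equation has a solution $(t',\eps,x,\lambda)$ with $0<\eps<u$ and
$(t-t')^2<u$. This formula has $O(1)$ polynomials and $\kappa=O(k)$, so
Theorem~\ref{QE} gives the description. Applied over $\Real$ with $y$ fixed and only
$t$ free, it gives the count.
\end{proof}

Now let $S=\{f\le0\}\subset\Real^k$ be the input set.

\begin{lemma}\label{lem:U}
At cost $C^{O(k^2)}$ one can compute positive $r,\eps\in\D$ such that, with
$g=\max(f,|x|^2-r)$ and $U=\{g<\eps\}$:
\begin{enumerate}[(a)]
\item $\HH_1(S^r)\to\HH_1(S^\rho)$ is an isomorphism for all $\rho\ge r$;
\item $\HH_1(S^r)\to\HH_1(U)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that in Lemma~\ref{lem:morse} the fibres $X_t$, viewed in $\Real^n$, increase
with $t$. Raising $t$ then deformation retracts $X_{[a,b]}$ onto $X_b$. So
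$X_a\subset X_b$ induces an isomorphism in homology if $K\cap(a,b]=\emptyset$.

For (a), apply this to the function $\max(f(x),|x|^2-t)$, and take $r$ above all
elements of the corresponding set $K$. For (b), apply it to $g(x)-t$, and take $\eps$
below all positive elements of the corresponding set $K$. The resulting isomorphism
$\HH_1(S^r)\to\HH_1(\{g\le\eps\})$ factors through $\HH_1(U)$. Lemma~\ref{lem:K} and
Cauchy's bounds on the roots of a polynomial provide $r$ and $\eps$.
\end{proof}

From now on we replace $S$ by $S^r=\{g\le0\}$ and add $|X|^2-r$ to $\PP$. Thus $S$ is
compact, and $U$ is a bounded open neighbourhood of $S$ of complexity $O(C)$.

\subsubsection{Marked points and paths between them}
Let $y\in\Real^j$ with $0\le j<k$. Put $K(y)=K(\PP(y,\cdot))$, where $X_{j+1}$ plays
the role of $T$, and put
\[
K^+(y)=\{(t+t')/2 : t,t'\in K(y)\}\supset K(y).
\]
Call $x\in\Real^j$ \emph{marked} if $x_i\in K^+(x_1,\ldots,x_{i-1})$ for all $i\le j$.
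Let $M$ be the finite set of marked points of $S$. If $p,q\in M$ first differ in the
$j$-th coordinate, put
\[
S(p,q)=\{x\in S : \pi_{j-1}(x)=\pi_{j-1}(p),\
\min(p_j,q_j)\le x_j\le\max(p_j,q_j)\}.
\]

\begin{proposition}\label{prop:onto}
For all distinct $p,q\in M$ in the same component of $S(p,q)$, let $\gamma_{pq}$ be any
path from $p$ to $q$ in $S(p,q)$. Let $\Gamma$ be the union of these paths. Then
$\HH_1(\Gamma)\to\HH_1(S)$ is onto.
\end{proposition}

\begin{proof}
We prove by descending induction on $j$ that, for every marked $y\in\Real^j$:
\begin{enumerate}[(i)]
\item $M$ meets every component of $S_y$;
\item every $1$-chain $z$ in $S_y$ with boundary supported in $M$ is homologous to a
linear combination of the paths $\gamma_{pq}$.
\end{enumerate}
The proposition follows from (ii) with $j=0$. For $j=k$ the set $S_y$ is empty or is
a point of $M$, and both claims hold. Let $j<k$, and let $X=S_y$, viewed in
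$\Real^{k-j}$ with first coordinate $t=x_{j+1}$. The induction hypothesis applies to
the fibres $X_t$ with $t\in K^+(y)$, which we call the marked fibres.

(i) Let $b$ be the minimum of $t$ on a component of $X$. Then
$\HH_0(X_{[a,b]},X_a)\ne0$ for all $a<b$, so $b\in K(y)$ by Lemma~\ref{lem:morse}. The
component therefore contains a component of a marked fibre, and so meets $M$. In the
same way, the maximum of $t$ on each component lies in $K(y)$.

(ii) By what was just shown, either $X$ is empty or a single marked fibre, and we are
done, or $X$ is the union of the slabs between consecutive marked fibres. Using a
triangulation compatible with these slabs and with $M$, we may assume that
$z=\sum z_l$, with one chain $z_l$ in each slab. Each $\partial z_l$ is then supported
in the marked fibres. For a point $v$ of a marked fibre, let $\sigma(v)$ be a path in
that fibre from $v$ to $M$, with $\sigma(v)=0$ if $v\in M$. Extend $\sigma$ linearly.
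The chains $z_l+\sigma(\partial z_l)$ have boundary in $M$ and sum to $z$. So we may
assume that $z$ lies in one slab $X_{[a,b]}$.

The set $K(y)$ misses $(a,b)$. It does not contain both $a$ and $b$, since their
midpoint is not in $K^+(y)$. Say $b\notin K(y)$, the other case being symmetric. Then
$\HH_*(X_{[a,b]},X_a)=0$ by Lemma~\ref{lem:morse}. By the vanishing in degree $0$, and
by (i) for $X_a$, each $q\in M\cap X_b$ can be joined in $X_{[a,b]}$ to some
$p\in M\cap X_a$. Since $X_{[a,b]}=S(p,q)$, the path $\gamma_{pq}$ exists and lies in
the slab. Subtracting multiples of these paths from $z$, we may assume that
$\partial z$ is supported in $M\cap X_a$. By the vanishing in degree $1$, the chain $z$
is now homologous to a chain in $X_a$, and (ii) for $X_a$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:graph}
At cost $C^{k^{O(1)}}$ one can compute a set $\Gamma$ as in
Proposition~\ref{prop:onto}, subdivided as a finite graph. Its edges are arcs, defined
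by $\QQ$-formulas for a single family $\QQ$ of complexity $C^{O(k^2)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, each $K^+(y)$ has $C^{O(k)}$ elements, so $M$ has $C^{O(k^2)}$
points. The same lemma, followed by the elimination of the two variables $t,t'$ in the
definition of $K^+$, describes $M$ by polynomials of degree $d^{O(k)}$. Since $M$ is
finite, Theorem~\ref{SP} lists all its points, with degree $d^{O(k^2)}$.

Each $S(p,q)$ is defined by a closed formula that uses $\PP$, the quadric
$\sum_{i<j}(X_i-p_i)^2$ and two linear polynomials. Theorem~\ref{RM} and
Remark~\ref{rem:ext} therefore give all the paths $\gamma_{pq}$. Altogether they
consist of at most $N$ arcs of size $N$ over $\D$, where $N=C^{O(k^2)}$.

Take as vertices the endpoints of these arcs and the endpoints of the components of
their pairwise intersections, including isolated intersection points. The point with
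parameter $t$ on one arc lies on a second arc if and only if it satisfies the $k-1$
planar formulas of the second. Each of these conditions involves at most three
variables. By Theorem~\ref{QE} there are $(kN)^{O(1)}$ vertices, and each of their
coordinates is obtained as a root of a polynomial of degree $N^{O(1)}$.

Cut every arc at all vertices on it, and call the closed pieces edges. Two edges with
a common interior point lie in one component of the intersection of their arcs, and so
they coincide. After discarding repetitions we have a graph. Each edge is defined by
the formula of an arc and two bounds on its parameter, so all edges together have
complexity $(kN)^{O(1)}=C^{O(k^2)}$. The incidences and comparisons needed are decided
by Theorem~\ref{QE}.
\end{proof}

\subsection{Implementing Step 2: deciding which cycles bound}

\subsubsection{Iterated Jacobians}\label{sec:rolle}
To prove Theorem~\ref{thm:rolle} we move a generic point of $U$ along $k$ algebraic
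curves in succession, through manifolds $N_k,\ldots,N_0$ of decreasing dimension. On
each curve the point climbs a function that vanishes at both ends, and it stops at a
critical point, which exists for the same reason as in Rolle's theorem. The equations
of $N_{i-1}$ come from those of $N_i$ by taking Jacobians, without eliminating a
variable. So the degrees only triple at each stage, whereas projection would square
them.

\begin{proof}[Proof of Theorem~\ref{thm:rolle}]
\emph{Construction.}
Let $Q$ be the product of the nonzero polynomials in the formula for $U$. It vanishes
on the boundary of $U$, and $\deg Q\le C$. Put $J_k=1$. For $i=k,\ldots,1$ define
\[
G_i=QJ_i,\qquad
F_i=\det\frac{\partial(G_i,F_{i+1},\ldots,F_k)}{\partial(X_i,\ldots,X_k)}-a_iJ_iG_i,
\qquad
J_{i-1}=\det\frac{\partial(F_i,\ldots,F_k)}{\partial(X_i,\ldots,X_k)},
\]
where the integers $a_i$ are chosen below. For $0\le i\le k$ put
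\[
N_i=\{x\in U : F_{i+1}=\cdots=F_k=0,\ QJ_i\ne0\}.
\]
By the implicit function theorem, $N_i$ is a (possibly empty) manifold with local
coordinates $x_1,\ldots,x_i$. In particular $N_0$ is discrete, hence finite.

For $i\ge1$ let $\partial_i$ be the vector field $\partial/\partial x_i$ on $N_i$ in
these coordinates, and put $h_i=\partial_iG_i/G_i$. Implicit differentiation shows
that for any polynomial $G$,
\[
\det\frac{\partial(G,F_{i+1},\ldots,F_k)}{\partial(X_i,\ldots,X_k)}=J_i\,\partial_iG
\quad\text{on }N_i.
\]
Hence, on $N_i$,
\begin{equation}\label{eq:h}
F_i=J_iG_i\,(h_i-a_i),\qquad\text{and}\qquad
J_{i-1}=J_i^2G_i\,\partial_ih_i\ \text{ wherever }h_i=a_i.
\end{equation}
So a point of $N_i$ with $h_i=a_i$ lies either in $N_{i-1}$ or in
\[
E_i=\{x\in N_i : F_i=J_{i-1}=0\}=\{x\in N_i : h_i=a_i,\ \partial_ih_i=0\}.
\]

Regard $a_i$ as a variable for a moment; $N_i$ and $h_i$ do not depend on it. A point
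$y\in\Real^{i-1}$ lies in $\pi_{i-1}(E_i)$ exactly when $a_i$ is a critical value of
$h_i$ on the curve $(N_i)_y$. By Sard's theorem there are finitely many such values for
each $y$, so the set of these pairs $(y,a_i)$ has dimension at most $i-1$. Thus
$\pi_{i-1}(E_i)$ has empty interior in $\Real^{i-1}$ for all but finitely many $a_i$.
Let $a_i$ be the least natural number with this property, and define
\[
V=\{x\in N_k : \pi_i(x)\notin\pi_i(N_{i-1})\text{ and }
\pi_{i-1}(x)\notin\pi_{i-1}(E_i)\text{ for }1\le i\le k\}.
\]
Since $\dim N_{i-1}<i$, the set $U\setminus V$ has dimension less than $k$. So $V$ is
dense in $U$.

\emph{The homotopy.}
Let $N_i^\circ$ be the set of $z\in N_i\setminus N_{i-1}$ with
$\pi_{i-1}(z)\notin\pi_{i-1}(E_i)$. On this set $h_i\ne a_i$. Starting from
$z\in N_i^\circ$, follow the field $\pm\partial_i$, with the sign of $h_i(z)-a_i$,
until $h_i=a_i$ for the first time.

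This happens in finite time. Until it does, the function $\log|G_i|-a_ix_i$ increases,
because its derivative along $\partial_i$ is $h_i-a_i$. As $U$ is bounded, the
trajectory stays in $\{x\in N_i:|G_i|\ge c\}$ for some $c>0$. This set is compact,
because $G_i=QJ_i$ and $Q$ vanishes on the boundary of $U$. If the trajectory never
reached $h_i=a_i$, it would therefore exist for all positive time. That is impossible,
since $x_i$ changes at unit speed and is bounded.

The coordinates $x_1,\ldots,x_{i-1}$ are constant along the trajectory, so its endpoint
$\varphi_i(z)$ is not in $E_i$. Hence $\varphi_i(z)\in N_{i-1}$, and $h_i-a_i$ has a
simple zero there. The stopping time is the first zero of $h_i-a_i$ and this zero is
simple, so it depends continuously on $z$. Thus
$\varphi_i:N_i^\circ\to N_{i-1}$ is continuous, preserves $\pi_{i-1}$, and is homotopic
in $U$ to the inclusion.

If $x\in V$, then any $z\in N_i$ with $\pi_i(z)=\pi_i(x)$ belongs to $N_i^\circ$, by
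the definition of $V$. So $\varphi_1\circ\cdots\circ\varphi_k$ is defined on all of
$V$. It is homotopic in $U$ to the inclusion, and its image lies in the finite set
$N_0$.

\emph{Cost.}
Let $d_i=\deg F_{i+1}+\cdots+\deg F_k$, counting the zero polynomial as having degree
$0$. Then $\deg J_i\le d_i$ and $\deg F_i\le C+2d_i$. So $d_k=0$ and
$d_{i-1}\le3d_i+C$, and all the polynomials above have degree at most $3^kC$. The
condition on $a_i$ and the set $V$ are expressed in terms of these polynomials and
those defining $U$, with at most three quantifier blocks and $k^{O(1)}$ variables. By
Theorem~\ref{QE}, the finite sets of excluded values, the integers $a_i$ and a formula
for $V$ are computed at cost $C^{k^{O(1)}}$. The maps $\varphi_i$ are never computed.
\end{proof}

\subsubsection{A linear test}\label{sec:test}
Let $\Gamma\subset S\subset U$ be as in Step 1, and let $V\subset U$ be given by
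Theorem~\ref{thm:rolle}. Let $A$ be the \emph{disjoint} union of $V$, the closed edges
of $\Gamma$ and the vertices of $\Gamma$. We realize $A$ in $\Real^{k+1}$ by placing
these pieces at distinct integer heights, and write $u\mapsto\bar u$ for the projection
$A\to U$. This projection induces zero on $\HH_1$. For $n=1,2$ put
\[
L_n=\{(u_0,\ldots,u_n)\in A^{n+1} :
\text{the convex hull of }\bar u_0,\ldots,\bar u_n\text{ lies in }U\}.
\]
Write $\la u,v\ra$ for the connected component of $L_1$ that contains $(u,v)$. Let $W$
be the $\FF$-vector space generated by these components, subject to the relations
\begin{equation}\label{eq:rel}
\la u_0,u_1\ra+\la u_1,u_2\ra=\la u_0,u_2\ra,\qquad (u_0,u_1,u_2)\in L_2.
\end{equation}
Triples in the same component of $L_2$ give the same relation. The triples $(u,u,u)$
and $(u,v,u)$ give $\la u,u\ra=0$ and $\la v,u\ra=-\la u,v\ra$.

Orient the edges of $\Gamma$. If the edge $e$ runs from $p$ to $q$, let $p_e,q_e\in A$
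be the endpoints of the copy of $e$, and write $p,q\in A$ for the one-point pieces.
Define a linear map $w$ from the $1$-chains of the graph $\Gamma$ to $W$ by
\[
w(e)=\la p,p_e\ra+\la q_e,q\ra.
\]

\begin{proposition}\label{prop:test}
A $1$-cycle $z$ of $\Gamma$ is zero in $\HH_1(S)$ if and only if $w(z)=0$.
\end{proposition}

\begin{proof}
Suppose that $w(z)=0$. Let $B$ be the space of singular $1$-chains of $U$ modulo
boundaries. Fix a base point in each component of $A$. For $u\in A$, let
$\sigma_u\in B$ be the projection of a path in $A$ from the base point to $u$. It does
not depend on the path, because $\HH_1(A)\to\HH_1(U)$ is zero. For $(u,v)\in L_1$ put
\[
\psi(u,v)=\sigma_u+[\bar u,\bar v]-\sigma_v\in B,
\]
where $[\bar u,\bar v]$ is the straight segment. As $(u,v)$ moves along a path in
$L_1$, this segment sweeps out a singular square in $U$. The boundary of the square
shows that $\psi$ has the same value at both ends of the path. So $\psi(u,v)$ depends
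only on $\la u,v\ra$. The triangle spanned by a triple in $L_2$ shows that $\psi$
respects \eqref{eq:rel}. We obtain a linear map $\psi:W\to B$, and
$\psi(w(e))=\sigma_{q_e}-\sigma_{p_e}=e$ for every edge $e$. Hence $z=\psi(w(z))=0$ in
$B$. So $z$ bounds in $U$, and by Lemma~\ref{lem:U}(b) it bounds in $S$.

Conversely, suppose that $z$ bounds in $S$. Choose $\eta>0$ such that every ball of
radius $2\eta$ centred on $S$ lies in $U$. Triangulate $S$ compatibly with the vertices
and edges of $\Gamma$, so finely that all simplices have diameter less than $\eta$ and
every edge of $\Gamma$ is subdivided. (This triangulation is used only in the proof.)
To each vertex $x$ of the triangulation assign a point $\hat x\in A$ as follows:
\begin{itemize}
\item if $x$ is a vertex of $\Gamma$, take the one-point piece $x$;
\item if $x$ is interior to an edge of $\Gamma$, take $x$ in the copy of that edge;
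\item otherwise take a point of $V$ within distance $\eta$ of $x$, which exists by
density.
\end{itemize}
The points assigned to the vertices of a simplex project into one ball contained in
$U$. So by \eqref{eq:rel}, the rule $c[x,x']=\la\hat x,\hat x'\ra$ defines a simplicial
$1$-cocycle on $S$ with values in $W$. In particular $c(z)=0$.

It remains to check that $c(e)=w(e)$ for each edge $e$ of $\Gamma$. If two points $u,v$
of the copy of $e$ lie over the ends of a $1$-simplex of $e$, then sliding $v$ to $u$
along that simplex gives $\la u,v\ra=\la u,u\ra=0$. Let $p,x_1,\ldots,x_l,q$ be the
successive vertices of the triangulation on $e$. Using this observation and
\eqref{eq:rel}, we get
\[
c(e)=\la p,\hat x_1\ra+\la\hat x_l,q\ra
=\la p,p_e\ra+\la p_e,\hat x_1\ra+\la\hat x_l,q_e\ra+\la q_e,q\ra=w(e).\qedhere
\]
\end{proof}

\subsubsection{Algorithm for computing a basis}

\begin{algorithm}[Basis of $\HH_1$]\label{alg:basis}\leavevmode

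\noindent\textbf{Input:} a closed formula of complexity $C$ defining $S$.

\noindent\textbf{Output:} $\QQ$ and formulas for $\Gamma_1,\ldots,\Gamma_m$ as in
Theorem~\ref{thm:main}.

\noindent\textbf{Procedure:}
\begin{enumerate}[1.]
\item Compute $r$ and $U$ (Lemma~\ref{lem:U}), the graph $\Gamma$ and the family $\QQ$
(Lemma~\ref{lem:graph}), and the set $V$ (Theorem~\ref{thm:rolle}).
\item Compute formulas for $L_1$ and $L_2$ by Theorem~\ref{QE}, and sample points of
both by Theorem~\ref{SP}.
\item Using Theorem~\ref{RM} and Remark~\ref{rem:ext}, sort the sample points of $L_1$
into components. In the same way, find the components that occur in \eqref{eq:rel} for
each sample point of $L_2$, and in $w(e)$ for each edge $e$. This gives a presentation
of $W$ and the map $w$.
\item Choose a spanning forest of $\Gamma$. Among its fundamental cycles, select a
maximal family whose images under $w$ are linearly independent. For each selected
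cycle, output the disjunction of the formulas of its edges.
\end{enumerate}

\noindent\textbf{Complexity:} the cost is $C^{k^{O(1)}}$, and $\QQ$ has complexity
$C^{O(k^2)}$.
\end{algorithm}

\begin{proof}[Proof of correctness of Algorithm~\ref{alg:basis} over $\Real$]
The fundamental cycles are simple closed semi-algebraic curves, and they form a basis
of $\HH_1(\Gamma)$. By Proposition~\ref{prop:onto} they span $\HH_1(S^r)$. By
Proposition~\ref{prop:test} they satisfy the same linear relations there as their
images do in $W$. So the selected cycles form a basis of $\HH_1(S^r)$, and by
Lemma~\ref{lem:U}(a) a basis of $\HH_1(S^\rho)$ for every $\rho\ge r$.
\end{proof}

\begin{proof}[Complexity analysis of Algorithm~\ref{alg:basis}]
Line 1, including the bound on $\QQ$, has been analysed above. The sets $L_1$ and $L_2$
lie in spaces of dimension $O(k)$, and their definitions use at most two quantified
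variables. So their complexities, and the number and degrees of their sample points,
are $C^{k^{O(1)}}$. The pairs $(p,p_e)$ and $(q_e,q)$ are likewise obtained as points
of degree $C^{k^{O(1)}}$, by Theorem~\ref{SP}. Line 3 thus consists of $C^{k^{O(1)}}$
connectivity tests, each of cost $C^{k^{O(1)}}$. Line 4 is linear algebra over the
prime field of $\FF$, on matrices of size $C^{k^{O(1)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to pass from $\Real$ to $\R$. Fix $k$, $s$, $d$ and the Boolean structure of
the input formula, and let $c$ be the vector of coefficients. The algorithm accesses
$c$ only through arithmetic operations and sign tests, and for real $c$ their number is
uniformly bounded. So the real coefficient space is partitioned into finitely many
semi-algebraic sets $\Lambda$, defined over $\mathbb Q$, on each of which the algorithm
follows one branch. By the Tarski--Seidenberg principle the same sets partition the
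coefficient space over $\R$. Hence the bounds on cost and complexity hold over $\R$,
and so do the inclusions $\Gamma_j\subset S^r$.

The tuples $(S^\rho;\Gamma_1,\ldots,\Gamma_m)$, for $c\in\Lambda$ and $\rho\ge r(c)$,
form a semi-algebraic family defined over $\mathbb Q$. Apply Hardt's theorem and the
triangulation theorem \cite[Theorems 9.3.2 and 9.2.1]{BCR} over the real algebraic
numbers. They split the parameter set into finitely many nonempty pieces, over each of
which the family is the product of the piece with a fixed simplicial complex and fixed
subcomplexes. These trivializations extend both to $\Real$ and to $\R$. Properties 1--3
for $S^\rho$ depend only on the complex and its subcomplexes. They hold at the real
points of each piece, and therefore at its points over $\R$.
\end{proof}

\section{Conclusion and open problems}

Both the generators and the relations of $\HH_1(S)$ have been reduced to questions of
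connectivity: the generators come from paths in slabs of $S$, and the relations from
the components of two sets of dimension $O(k)$. The argument does not address the
conjecture in \cite{BP} on subsets that carry the higher homology groups.
Theorem~\ref{thm:rolle} does show that $\HH_i(V)\to\HH_i(U)$ is zero for every $i>0$,
and it would be interesting to use it to construct cycles of higher dimension. Another
question is whether the cost of the whole algorithm can be lowered to $C^{O(k^2)}$, to
match the complexity of the curves.

\end{document}
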